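# Quasi-invariant Gaussian measures for the cubic fourth order NLS below white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gaussian measure with covariance $(1-\partial_x^2)^{-s}$ is quasi-invariant under the renormalized cubic fourth order NLS on the circle for every $s>-\frac14$. This was known for $s>\frac3{10}$ and for $s=0$. We construct the required global flow and give the Radon–Nikodym derivative explicitly.

## 1. Introduction

We study, on $\mathbb T=\mathbb R/2\pi\mathbb Z$,
$$i\partial_tu=\partial_x^4u+\Big(|u|^2-\frac1\pi\int_{\mathbb T}|u|^2dx\Big)u.\tag{1.1}$$
The sign of the nonlinearity plays no role. In $L^2$, (1.1) is gauge equivalent to $i\partial_tu=\partial_x^4u+|u|^2u$. Below $L^2$ the renormalization is necessary [OW].

Let $\mu_s$ be the law of $\sum_n\langle n\rangle^{-s}\xi_ne^{inx}$, where the $\xi_n$ are independent standard complex Gaussians. It is carried by $H^r$ exactly when $r<s-\frac12$.

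**Previous results.** Oh and Tzvetkov [OT] proved that $\mu_s$ is quasi-invariant for $s>\frac34$. Oh, Sosoe and Tzvetkov [OST] reached $s>\frac12$. The best previous range is $s>\frac3{10}$, due to Oh and Seong [OS]; see Forlano and Tolomeo [FT] for general dispersion. Oh, Tzvetkov and Wang [OTW] proved that the white noise $\mu_0$ is invariant, and [OS] asks about the gap $0<s\le\frac3{10}$.

Equation (1.1) is globally well-posed in $H^r$ for $r>-\frac13$ [OW], and $\mu_s$-almost surely locally well-posed for $s\ge0$ [OTW]. These works give a global flow only for $s>\frac16$ and $s=0$.

**New results.** We close the gap and continue past white noise. Write $f_n$ for Fourier coefficients and $P_\Lambda$ for the projection onto $|n|\le\Lambda$. Let $S_\Lambda(t)f$ solve the Galerkin truncation of (1.1) to $|n|\le\Lambda$, with data $P_\Lambda f$.

**Theorem A.** *Let $-\frac14<s<\frac12$ and $r<\min(s,0)-\frac12$. Let $\mu$ be the law of $\sum_n\sigma_n\xi_ne^{inx}$, where $\sigma_n\asymp\langle n\rangle^{-s}$. For $\mu$-almost every $f$, the limit $S(t)f=\lim_{\Lambda\to\infty} S_\Lambda(t)f$ exists in $C([-T,T];H^r)$ for all $T$ and solves (1.1). For every $t\in\mathbb R$, the measures $S(t)_\#\mu$ and $\mu$ are equivalent, and*
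$$\frac{dS(t)_\#\mu}{d\mu}(f)=\exp\Big(-\sum_n\sigma_n^{-2}\big(|(S(-t)f)_n|^2-|f_n|^2\big)\Big).$$
*The series converges absolutely almost surely.*

Together with [OS, OST] for $s\ge\frac12$, this shows that **$\mu_s$ is quasi-invariant for every $s>-\frac14$**. We do not claim that $-\frac14$ is sharp.

To describe the flow, let
$$\mathcal X_\gamma=\{f:\ \|f\|_\gamma:=\sup_n\langle n\rangle^{-\gamma}|f_n|<\infty\}.$$
A *quadruple* is a point $\mathbf n\in\mathbb Z^4$ with $n_1+n_3=n_2+n_4$ and $\{n_1,n_3\}\cap\{n_2,n_4\}=\emptyset$. Put $|\mathbf n|=\max_i|n_i|$ and
$$\phi=n_1^4-n_2^4+n_3^4-n_4^4,\qquad \Phi_f=\phi-|f_{n_1}|^2+|f_{n_2}|^2-|f_{n_3}|^2+|f_{n_4}|^2.$$
We say that $f$ satisfies $\mathrm C(\kappa,D)$ if, for every $K\ge1$, at most $DK^\kappa$ quadruples with $|\mathbf n|\le K$ and one prescribed entry have $\Phi_f$ in any given open interval of length one. Let $\Sigma_\gamma$ be the Borel set of $f\in\mathcal X_\gamma$ that satisfy, for every $\kappa>0$, $\mathrm C(\kappa,D)$ for some $D$.

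**Theorem B.** *Let $0\le\gamma<\frac14$ and $r<-\frac12-\gamma$. Let $\mathcal D=\Sigma_\gamma$; if $\gamma<\frac15$ one may also take $\mathcal D=\mathcal X_\gamma$. For $f\in\mathcal D$, the limit $S(t)f=\lim_\Lambda S_\Lambda(t)f$ exists in $C([-T,T];H^r)$ for all $T$ and solves (1.1). The maps $S(t)$ form a group of bijections of $\mathcal D$, and*
$$\|S(t)f\|_\gamma\le C\big((1+|t|)(1+\|f\|_\gamma)\big)^C.$$
*If $\gamma<\frac15$, the solution map is continuous from bounded subsets of $\mathcal X_\gamma$, with the $H^r$ topology, to $C([-T,T];H^r)$.*

Here "$u$ solves (1.1)" means that the nonlinearity evaluated at $P_\Lambda u$ converges in distributions, and that (1.1) holds with this limit. For smooth data $S$ is the classical flow. By continuity, it therefore agrees with the flows of [OT, OW, OTW] on the data considered in those quasi-invariance and invariance results.

**Method.** Section 3 proves a deterministic global bound in $\mathcal X_\gamma$. It controls the mass on frequency cells whose width decreases to one at high frequency. Section 4 shows that for $f\in\Sigma_\gamma$ the actions $|u_n|^2$ are almost conserved in an $\ell^1$ sense. Section 5 constructs the flow. Section 6 shows that Gaussian data lie in $\Sigma_\gamma$, because their random actions spread out the resonances.

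Several ideas come from earlier work:

- data-dependent frequencies [TT, OTW];
- energy estimates with a splitting in modulation [MV];
- almost conserved frequency-localized mass [KT];
- random actions used to avoid resonances [BFG];
- density formulas of this type [DT, FT].

Lemma 1(d) adapts arguments of Jarník and Huxley [H].

## 2. Counting and orthogonality

Throughout, $0\le\gamma<\frac14$ and $d=\frac14-\gamma$. The exponent $\varepsilon>0$ is arbitrarily small and may change from line to line. Constants never depend on $\Lambda$. For dyadic $H$, the notation $a\sim H$ means $H\le a<2H$.

The eight permutations preserving the partition $\{1,3\},\{2,4\}$ act transitively on positions. They preserve $\phi$ and $\Phi_f$ up to sign. By [OT, Lemma 3.1],
$$|\phi|=|n_1-n_4|\,|n_3-n_4|\Big(\sum_in_i^2+2(n_1+n_3)^2\Big).\tag{2.1}$$

**Lemma 1.** *Let $K,\Omega\ge1$. Consider the quadruples with $|\mathbf n|\le K$, one prescribed entry, and $\phi$ in a given interval of length $\Omega$.*

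(a) *There are $O(K^\varepsilon\Omega)$ of them.*

(b) *If a second entry is prescribed, then $O(1)$ of them have a remaining entry of modulus $\gtrsim\Omega^{1/2}$.*

(c) *At most $O(\Omega^{1/2}\log(2+\Omega))$ of them have two unprescribed entries of modulus $\lesssim\Omega^{1/2}$.*

(d) *If $\Omega\le K^2$, there are $O(K^{1/2+\varepsilon}\Omega^{1/4})$ of them.*

*Proof.* Part (a) follows from (2.1) and the divisor bound.

If two entries are prescribed, the other two, $k$ and $l$, have a prescribed sum $a$ or a prescribed difference $a\ne0$. Put $y=k-l$ or $y=k+l$, respectively. Up to a sign and a constant, $\phi$ equals $\frac18(6a^2y^2+y^4)$ or $\frac12a(a^2y+y^3)$. For distinct integers $y,y'$ with $yy'\ge0$, the values of either polynomial differ by
$$\gtrsim a^2+y^2+\langle a\rangle^2(y-y')^2.$$
Since $a^2+y^2=2(k^2+l^2)$, this proves (b). It also gives $O(1+\Omega^{1/2}/\langle a\rangle)$ solutions for each $a$. Summing over $|a|\lesssim\Omega^{1/2}$ proves (c).

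For (d), prescribe $n_4$. By (a) we may assume $\Omega\ge K^{2/3}$. By (c) we may discard the quadruples with $|\mathbf n|\le2C_0\Omega^{1/2}$, where $C_0$ is a large constant. At a logarithmic cost, fix $|\mathbf n|\sim K'$ and $\max(|n_1-n_4|,|n_3-n_4|)\sim H$.

Regard $\phi$ as a polynomial in $(x,y)=(n_1,n_3)$. At the points being counted, $\nabla\phi=4(n_1^3-n_2^3,\,n_3^3-n_2^3)$ has size $\gtrsim HK'^2$, and the second derivatives are $O(K'^2)$. By symmetry assume $|\phi_x|\le|\phi_y|$. Fix $\lambda$ in the given interval. Each point is then within vertical distance $\vartheta=O(C_0^{-2}H^{-1})$ of
$$\{\phi=\lambda,\ \phi_y\ne0,\ |\phi_x|\le2|\phi_y|\}.$$
This set is semialgebraic of bounded complexity. It is therefore a union of $O(1)$ graphs of convex or concave functions $F$ on intervals, with $|F'|\le2$.

Order the points near one graph by abscissa, and join consecutive points by segments. At most $O(K^{2/3})$ segments have horizontal length above $K^{1/3}$. Every other segment is parallel to a primitive vector $(p,q)$ with $1\le p\le K^{1/3}$, $p\lesssim H$ and $|q|\le3p$.

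All segments parallel to a given $(p,q)$ lie on one line. Indeed, over each of them the chord of $pF(x)-qx$ has slope at most $2\vartheta$ in modulus. By convexity or concavity, the same slope bound holds between two such segments. The integer values of $py-qx$ on the two segments thus differ by $O(\vartheta H)<1$, so they are equal.

If $q\ne0$, then $\phi$ is a quartic in the integer parameter of this line. Its leading coefficient is $-2pq(2p^2+3pq+2q^2)$, so the line carries $O(1+\Omega^{1/4}p^{-3/4})$ of our points. The line with $q=0$ carries $O(\Omega^{1/2})$, since two entries are fixed on it. Summing over $(p,q)$, the total is
$$O\big(K^{2/3}+K^{5/12}\Omega^{1/4}+\Omega^{1/2}\big)=O(K^{1/2}\Omega^{1/4}).\qquad\square$$

Let $Q_{\le L}$ and $Q_{>L}$ be the sharp projections onto time frequencies of modulus $\le L$ and $>L$. For $G:\mathbb R\to\ell^2(J)$ put
$$\|G\|_{Z(\Omega)}=\|G\|_{L^\infty\ell^2}+\|G\|_{L^2\ell^2}+\sup_{\tau\ne0}(\Omega|\tau|)^{-1/2}\|G(\cdot+\tau)-G\|_{L^2\ell^2}.$$
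By Plancherel, the last term is comparable to $\sup_{L>0}(L/\Omega)^{1/2}\|Q_{>L}G\|_{L^2\ell^2}$. The norm decreases with $\Omega$. Moreover,
$$\|G\otimes G'\|_{Z(\Omega)}\lesssim\|G\|_{Z(\Omega)}\|G'\|_{Z(\Omega)},\qquad \|G\|_{Z(\Omega)}^2\lesssim\sum_i\big\|G|_{J_i}\big\|_{Z(\Omega)}^2\ \text{ if }J=\bigcup_i J_i.\tag{2.2}$$

**Lemma 2.** *Let $J$ be finite, $\pi:J\to\mathbb Z$, $\lambda_k\in\mathbb R$ and $|c_k|\le1$. Suppose each fibre of $\pi$ has at most $C_*$ elements with $\lambda_k$ in any interval of length $\Omega$. Then*
$$\Big\|\sum_{\pi(k)=n}c_ke^{it\lambda_k}G_k\Big\|_{L^2_t\ell^2_n}\lesssim C_*^{1/2}\log(2+|J|)\,\|G\|_{Z(\Omega)}.$$

*Proof.* If $G$ has time frequencies in $[-L,L]$ with $L\ge\Omega$, the Fourier supports in a fibre overlap $O(C_*L/\Omega)$ times. Hence $Q_{\le\Omega}G$ and each dyadic piece of $G$ above $\Omega$ contribute $O(C_*^{1/2}\|G\|_{Z(\Omega)})$. For $Q_{>|J|\Omega}G$, use Cauchy–Schwarz in $k$. $\square$

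**Splitting in modulation.** Suppose a phase $\Theta$ satisfies $|\Theta|\asymp L_0$ on a finite set of quadruples. Choose $\ell\asymp L_0$ with $|\Theta|\ge16\ell$. Write $G=G^{\rm lo}+G^{\rm hi}$, where $G^{\rm lo}$ is defined by a smooth time-frequency cutoff equal to one on $[-\ell,\ell]$ and supported in $[-2\ell,2\ell]$. Then
$$\|G^{\rm lo}\|_{Z(\Omega)}\lesssim\|G\|_{Z(\Omega)},\qquad\|G^{\rm hi}\|_{L^2\ell^2}\le\|Q_{>\ell}G\|_{L^2\ell^2}.$$
A product telescopes into an *all-low* term and, for each position $j$, a *$j$-high* term. In the $j$-high term, factor $j$ is high and each other factor is low or unchanged.

A sum of all-low fourfold products multiplied by $e^{-it\Theta}$ has no time frequencies in $(-8\ell,8\ell)$. Its integral over $\mathbb R$ therefore vanishes. Its integral over any interval is $O(L_0^{-1})$ times its supremum, because it has a primitive given by convolution with a kernel of $L^1$ norm $O(\ell^{-1})$.

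## 3. A global a priori bound

Write $\mathcal N^\Theta_n(g)=\sum_{\mathbf n:\,n_4=n}e^{-it\Theta}g_{n_1}\bar g_{n_2}g_{n_3}$. Let $T,R\ge1$, $\|f\|_\gamma\le R$ and $\nu\in[0,1]$. Put $g_n=0$ for $|n|>\Lambda$, and for $|n|\le\Lambda$ solve
$$\dot g_n=-\chi g_n-i\nu\big(\mathcal N_n^\phi(g)-V_ng_n\big),\qquad g_n(0)=f_n.\tag{3.1}$$
Here $\chi(t)=\operatorname{sgn}(t)\mathbf 1_{|t|>T}$, while $V_n=|g_n|^2$ for $|t|\le T$ and $V_n=|f_n|^2$ otherwise.

For $\nu=1$ and $|t|\le T$ we have $g_n=e^{itn^4}(S_\Lambda(t)f)_n$. The mass $\sum|g_n|^2$ is constant on $[-T,T]$ and decays exponentially outside. Thus $g$ is global, and $\nu\mapsto g$ is continuous into $H^1(\mathbb R;\ell^2)$.

**Proposition 3.** *For $\nu=1$ we have $|g_n(t)|\le C(TR)^C\langle n\rangle^\gamma$. Moreover, for all $L>0$,*
$$\|g_n\|_{Z(\langle n\rangle^{1/2})}\lesssim_{T,R}\langle n\rangle^\gamma,\qquad\|Q_{>L}g_n\|_{L^2}\lesssim_{T,R}L^{-1/2}+\langle n\rangle L^{-1}.\tag{3.2}$$

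In the proof, implicit constants depend only on $\gamma$ and $\varepsilon$.

### Step 1. Cells and the bootstrap norm

Let $M$ be a large power of two. We partition $\mathbb Z$ into *cells*. The central cell is $[-M,M]$ and has scale $M$. For each dyadic $N\ge M$, divide $\pm(N,2N]$ into cells of width $\max(1,M^2/N)$; these have scale $N$.

Put $\Omega_K=M^2+K^{1/2}$. A cell $B$ of scale $N$ and width $W=|B|$ satisfies
$$W\asymp1+M^2/N,\qquad W^2+WN^{1/2}\lesssim\Omega_N,\qquad\Omega_K\lesssim WK\quad(K\ge N).\tag{3.3}$$
For $L\ge\Omega_N$ define
$$Y_B(L)=\min\Big\{N^\gamma(L\Omega_N)^{1/2},\ M^\gamma\big(L+N^2+(W-1)N^3\big)^{1/2}\Big\}.$$
Since $N^2+(W-1)N^3\gtrsim W^2N^2$, we have
$$Y_B(L)\gtrsim M^\gamma L^{1/2}+M^{\gamma+2}+WN^{\gamma+1/2}.\tag{3.4}$$
Let $A=A(\nu)$ be the least constant such that, for all cells $B$ and all $L\ge\Omega_N$,
$$\|g\|_{L^\infty\ell^2(B)}+\|g\|_{L^2\ell^2(B)}\le AW^{1/2}N^\gamma,\tag{H1}$$
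$$\|Q_{\le L}\dot g\|_{L^2\ell^2(B)}\le AW^{1/2}Y_B(L).\tag{H2}$$
This is a norm of $g$ dominated by the $H^1$ norm, so $A(\nu)$ is continuous. Using $\|Q_{>L}g\|_{L^2}\le\sum_{i\ge0}(2^iL)^{-1}\|Q_{\le2^{i+1}L}\dot g\|_{L^2}$, we obtain for all $L>0$
$$\begin{aligned}\|g|_B\|_{Z(\Omega_N)}&\lesssim AW^{1/2}N^\gamma,\\ \|Q_{>L}g\|_{L^2\ell^2(B)}&\lesssim AW^{1/2}M^\gamma L^{-1}\big(L+N^2+(W-1)N^3\big)^{1/2}.\end{aligned}\tag{3.5}$$

### Step 2. Blocks

Fix a cell $B$. Call a quadruple *central* if $|\mathbf n|\le M$. By symmetry, it suffices to treat quadruples with $|n_3-n_4|\le|n_1-n_4|$. For dyadic $1\le h\le H$, a *block* consists of the noncentral ones with
$$n_4\in B,\qquad|n_3-n_4|\sim h,\qquad|n_1-n_4|\sim H.$$
Put
$$K=N+H,\quad h_+=h+W,\quad H_+=H+W,\quad L_0=hHK^2,\quad P=\Omega_K^{1/2}.$$
On a block, $|\mathbf n|\asymp K$ and $|\phi|\asymp L_0$. Note that $\sum_{h\le H}K^{-2d+\varepsilon}\lesssim M^{-d}$.

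The cells $B'$ within distance $\rho$ of $B$ satisfy
$$\sum|B'|\lesssim\rho+W,\qquad\sum|B'|^2\lesssim W(\rho+W)\log(N+\rho).\tag{3.6}$$
For $\rho\le N/2$ this holds because their widths are comparable to $W$. Otherwise they lie in $[-C\rho,C\rho]$, the second sum is $O(\rho+M^2\log\rho)$, and $M^2\lesssim W\rho$.

Let $J_i$ be the union of the cells met by $n_i$ on the block. Then $|J_1|,|J_2|\lesssim H_+$, $|J_3|\lesssim h_+$ and $J_4=B$. A cell of scale $N'\lesssim K$ and width $W'$ has $W'N'^3\lesssim WK^3$. Also $L_0\le hK^3$. So (3.5) gives
$$\|g|_{J_i}\|_{Z(\Omega_K)}\lesssim A|J_i|^{1/2}K^\gamma,\qquad\|g^{\rm hi}\|_{L^2\ell^2(J_i)}\lesssim A|J_i|^{1/2}M^\gamma\frac{h_+^{1/2}}{hHK^{1/2}}.\tag{3.7}$$

We also use the following observation:
$$\text{if some entry in the block has modulus}\le P,\text{ then }H_+\asymp K.\tag{3.8}$$
Indeed, if $K\le1000M$, then $W\asymp K$. Otherwise $P\le K/100$, and $H\le N/10$ would force every entry to have modulus at least $N-4H>P$.

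### Step 3. Three block estimates

All sums in this step are over one block and may carry time-independent coefficients bounded by one.

**(I)** Let $F$ be the contribution of the block to $\mathcal N^\phi(g)$, where any factor may be replaced by its low part. Then
$$\|F\|_{L^2\ell^2(B)}\lesssim A^3(C_*Wh_+H_+)^{1/2}K^{3\gamma+\varepsilon},$$
where $C_*\lesssim K^\varepsilon\min\{(KM)^{1/2},H_+\}$. If $H\ge4N$, then also $C_*\lesssim h$.

To prove this, cover the block by the products $B_1\times B_2\times B_3$ of cells that it meets. Given $B_1$ and $B_3$, the possible cells $B_2$ with $|B_2|\le|B_1|$ have total length $O(W+|B_1|+|B_3|)$. The same holds with the indices $1,2$ exchanged. By (3.6),
$$\sum|B_1||B_2||B_3|\lesssim Wh_+H_+\log K.$$
Now apply (2.2) and Lemma 2, with $\pi=n_4$ and $\Omega=\Omega_K$.

It remains to bound $C_*$. The bound $K^\varepsilon(KM)^{1/2}$ follows from Lemma 1(d) if $K\le M^4$, and from Lemma 1(a) otherwise. By Lemma 1(b), quadruples with $\max(|n_1|,|n_2|)\gtrsim P$ contribute $O(h)$ to $C_*$. This covers the whole block when $H\ge4N$. Those with $|n_1|,|n_2|\le P$ contribute $O(K^\varepsilon P)=O(K^\varepsilon H_+)$, by Lemma 1(c) and (3.8). This proves (I).

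We will use (I) together with
$$(KM)^{1/4}K^{3\gamma-1}\le M^\gamma K^{-2d}.\tag{3.9}$$

**(II)** Let $j\in\{1,2,3\}$, let $F^{(j)}$ be a $j$-high term of $F$, and let $\varphi:\mathbb R\to\ell^2(B)$. Over any time interval,
$$\Big|\int\sum_{n\in B}F^{(j)}_n\bar\varphi_n\,dt\Big|\lesssim A^3\frac{h_+H_+}{hH}W^{1/2}M^\gamma K^{-2d+\varepsilon}\|\varphi\|_{Z(\Omega_K)}.$$

To see this, put the high factor in $L^2\ell^2$ and apply Lemma 2 to the other three factors, with $\pi=n_j$. Let $k,l$ be the entries other than $n_j,n_4$.

Where $\max(|k|,|l|)>P$, Lemma 1(b) bounds the count in Lemma 2 by $O(W)$. By (2.2) and (3.7), this part is
$$\lesssim K^\varepsilon W^{1/2}A^3(h_+H_+^2)^{1/2}K^{2\gamma}M^\gamma\frac{h_+^{1/2}}{hHK^{1/2}}\|\varphi\|_{Z(\Omega_K)},$$
which is the stated bound.

Where $|k|,|l|\le P$, the count is $O(K^\varepsilon P)$ by Lemma 1(c). One of $k,l$ is $n_1$ or $n_2$, and its set $J_i$ may be replaced by a union of cells of total length $O(P)$. The product $WH_+$ under the square roots is thus replaced by $P^2$. By (3.3) and (3.8), $P^2\lesssim WH_+$. This proves (II).

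**(III)** Cauchy–Schwarz in $n_1$, followed by Schur's test in $(n_3,n_4)$, gives
$$\sum\prod_{i=1}^4|x^{(i)}_{n_i}|\lesssim\big(h\min(h,W)\big)^{1/2}\prod_{i=1}^4\|x^{(i)}\|_{\ell^2(J_i)}.$$

### Step 4. Improving (H2)

We claim that, for $L\ge\Omega_N$,
$$\|Q_{\le L}\dot g\|_{L^2\ell^2(B)}\lesssim M^{-d}(A+\nu A^3)W^{1/2}Y_B(L).\tag{3.10}$$
The terms $\chi g$ and $Vg$ have norms at most $AW^{1/2}N^\gamma$ and $A^3W^{3/2}N^{3\gamma}$. Central quadruples occur only for the central cell, and contribute $O(A^3M^{2+3\gamma+\varepsilon})$ by Lemmas 1(c) and 2. All three are acceptable by (3.4).

It remains to bound each block by $A^3K^{-2d+\varepsilon}W^{1/2}Y_B(L)$. Recall that $\ell\asymp L_0$ is the splitting frequency.

*Blocks with $\ell<L$.* By (I) and (3.9),
$$\|F\|_{L^2\ell^2}\lesssim A^3K^{-2d+\varepsilon}W^{1/2}M^\gamma(h_+H_+K^2)^{1/2}.\tag{3.11}$$
Since $h_+H_+K^2\lesssim W^2L_0\lesssim\Omega_NL$, this suffices for the first entry of $Y_B$. For the second entry there are three cases.

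- If $h\ge W$, then $h_+H_+K^2\lesssim L$.
- If $h<W$ and $H<4N$, then $W\ge2$ and $h_+H_+K^2\lesssim(W-1)N^3$.
- If $h<W$ and $H\ge4N$, then $C_*h_+\lesssim hW\lesssim h(KM)^{1/2}$. So (3.11) holds with $L_0$ in place of $h_+H_+K^2$.

*Blocks with $\ell\ge L$.* Pair $F$ with a function $\varphi=Q_{\le L}\varphi$ of norm one in $L^2\ell^2(B)$. Bernstein's inequality gives $\|\varphi\|_{Z(\Omega_K)}\lesssim L^{1/2}$. The all-low term integrates to zero.

If $h\ge W$, (II) bounds the other terms by $A^3K^{-2d+\varepsilon}W^{1/2}M^\gamma L^{1/2}$. If $h<W$, use (III) and (3.7), with $\varphi$ and the high factor in $L^2_t$. This gives the bound
$$A^3WM^\gamma K^{-2d}H_+/H\lesssim A^3K^{-2d}W^{1/2}M^{\gamma+2}.$$
Both are acceptable by (3.4), so (3.10) holds.

### Step 5. Improving (H1)

Choose $m:\mathbb R\to[0,1]$ equal to one on $B$ and constant on $[-M,M]$, with $|m'|\lesssim W^{-1}$ and $|m''|\lesssim W^{-2}$. We require its support to meet only $O(1)$ cells, all of scale $\asymp N$. For $N\le2M$, take a bump equal to one on $[-4M,4M]$. Otherwise take a bump supported within distance $W$ of $B$.

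Let $E=\sum_n m(n)|g_n|^2$ and $\psi=m(n_1)-m(n_2)+m(n_3)-m(n_4)$. Symmetrization gives
$$E(t)+2\int_0^t\chi E=E(0)-\frac\nu2\operatorname{Im}\int_0^t\sum_{\mathbf n}\psi\,e^{-it'\phi}g_{n_1}\bar g_{n_2}g_{n_3}\bar g_{n_4}\,dt'.\tag{3.12}$$
Both terms on the left are nonnegative, and $E(0)\lesssim R^2WN^{2\gamma}$.

The symbol $\psi$ vanishes on central quadruples. It also vanishes unless some entry lies in the support of $m$. Relabelling, at the cost of bounded multiplicities, reduces the sum to the blocks of $O(1)$ cells of scale $\asymp N$. On such a block, $|\psi|\lesssim hH/(h_+H_+)$ by the mean value theorem. We split in modulation.

- For $j\le3$, the $j$-high terms are $O(A^4WM^\gamma N^\gamma K^{-2d+\varepsilon})$, by (II) and (3.5).
- By (I) and (3.7), the $4$-high term is
$$\lesssim A^4WM^\gamma(C_*/H_+)^{1/2}K^{3\gamma-1/2+\varepsilon}\lesssim A^4WN^{2\gamma}K^{-2d+\varepsilon}.$$
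For the last inequality, use $C_*\lesssim K^\varepsilon H_+$ if $H\le N$, and use (3.9) if $H>N$.
- By (III), the all-low term is $O(A^4WN^\gamma K^{3\gamma-2})$.

Summing over blocks, the last term of (3.12) is $O(\nu M^{-d}A^4WN^{2\gamma})$, uniformly in $t\in\mathbb R$. This controls both $\sup E$ and $\int_{\mathbb R}E$. Together with (3.10), it gives
$$A\le CT^{1/2}\big(R+\nu^{1/2}M^{-d/2}A^2\big)+CM^{-d}(A+\nu A^3).$$
Take $M\asymp(C'TR)^{2/d}$ with $C'$ large. Then $A(0)\le2CT^{1/2}R$, and the value $A(\nu)=4CT^{1/2}R$ is impossible. By continuity, $A(1)\le4CT^{1/2}R$. Proposition 3 now follows from (H1) and (3.5). $\square$

## 4. Almost conservation of the actions

Let $\|f\|_\gamma\le R$ and $\Phi=\Phi_f$. From now on, constants may depend on $R$. We will use the following fact.

$(\ast)$ *If two entries are prescribed and the others satisfy $\max(\langle k\rangle,\langle l\rangle)\sim P$, then $O(1)$ quadruples have $\Phi$ in a given interval of length $P$.*

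Indeed, $\phi$ then lies in an interval of length $O(P)$, and Lemma 1(b) applies.

For $0\le\theta\le\frac12$ and $0\le\beta<1$, let $\|z\|_{\theta,\beta}$ be the least $A$ such that, for all $n$ and all $L>0$,
$$\|z_n\|_{Z(\langle n\rangle^\theta)}\le A\langle n\rangle^\gamma,\qquad\|Q_{>L}z_n\|_{L^2}\le A\langle n\rangle^{-\beta}\big(L^{-1/2}+\langle n\rangle L^{-1}\big).$$

In this section, a block consists of the quadruples with $n_4=n$, $|n_3-n|\sim h$ and $|n_1-n|\sim H$. By symmetry we take $h\le H$. Put $N=\langle n\rangle$, $K=N+H$ and $L_0=hHK^2$. If $K\ge K_0(R)$, then $|\Phi|\asymp L_0$, and every entry $k$ satisfies
$$\|z_k^{\rm hi}\|_{L^2}\lesssim\langle k\rangle^{-\beta}L_0^{-1/2}\|z\|_{\theta,\beta}.\tag{4.1}$$

**Lemma 4.** *Suppose $f$ satisfies $\mathrm C(\kappa,D)$. Put $\beta_*=1-3\gamma-\frac{\kappa+\theta}2$, and let $0\le\beta'<\min(\beta_*,\beta+2d)$. There is $\delta\in(0,\frac12)$ such that every block sum*
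$$F=\sum c_{\mathbf n}e^{-it\Phi}z^{(1)}_{n_1}\bar z^{(2)}_{n_2}z^{(3)}_{n_3},\qquad|c_{\mathbf n}|\le1,$$
*satisfies*
$$\|F\|_{H^{-1/2+\delta}(\mathbb R)}\lesssim_{R,D}N^{-\beta'}K^{-\delta}\prod_{i=1}^3\|z^{(i)}\|_{\theta,\beta}.$$
*If $c$ is supported on $|\mathbf n|\le\Lambda$, then $\mathrm C(\kappa,D)$ is needed only for such quadruples.*

*Proof.* Normalize the three norms to one. Since $L_0\le K^4$, dyadic summation in $L$ reduces the lemma to
$$\|Q_{\le L}F\|_{L^2}\lesssim K^\varepsilon\min(L,L_0)^{1/2}\big(K^{-\beta_*}+N^{-\beta}K^{-2d}\big),\qquad L\ge1.\tag{4.2}$$
Lemma 2 with $\Omega=K^\theta$ and $C_*\lesssim K^{\kappa+\theta}$ gives
$$\|F\|_{L^2}\lesssim K^{(\kappa+\theta)/2+3\gamma+\varepsilon}(hH)^{1/2}=L_0^{1/2}K^{-\beta_*+\varepsilon}.$$
This proves (4.2) if $L\gtrsim L_0$ or $K\le K_0$.

Otherwise, pair $F$ with $\varphi=Q_{\le L}\varphi$ of $L^2$ norm one, so that $\|\varphi\|_\infty\lesssim L^{1/2}$. The all-low term integrates to zero.

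In the $j$-high term, fix $n_j$. The remaining pair of entries takes $O(h)$ values if $j=1,2$, and $O(H)$ values if $j=3$. Decompose dyadically in the size $P$ of this pair, and apply $(\ast)$ and Lemma 2 with $\Omega=P$. The resulting bilinear sum has $L^2$ norm $O(h^{1/2}K^{2\gamma+\varepsilon})$ or $O(H^{1/2}K^{2\gamma+\varepsilon})$, respectively.

Now sum over $n_j$, using (4.1) and $\sum_{|k-n|\le\rho}\langle k\rangle^{-\beta}\lesssim\rho N^{-\beta}$ for $\rho\ge1$. The result is
$$\lesssim L^{1/2}N^{-\beta}L_0^{-1/2}\big(Hh^{1/2}+hH^{1/2}\big)K^{2\gamma+\varepsilon}\lesssim L^{1/2}N^{-\beta}K^{-2d+\varepsilon}.\qquad\square$$

Put $\Delta_n(t)=|(S_\Lambda(t)f)_n|^2-|f_n|^2$ for $|n|\le\Lambda$, and $\Delta_n=0$ otherwise.

**Proposition 5.** *Let $f\in\Sigma_\gamma$, $T\ge1$ and $\frac14+d\le\beta_1<1-3\gamma$. Uniformly in $\Lambda$, $n$, dyadic $N$ and $|t|\le T$,*
$$|\Delta_n(t)|\lesssim_{f,T}1,\qquad\sum_{\langle n\rangle\sim N}|\Delta_n(t)|\lesssim_{f,T}N^{1-2\beta_1}.$$

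*Proof.* Take $g$ from (3.1) with $\nu=1$, and put $z_n=e^{-it|f_n|^2}g_n$. For $|n|\le\Lambda$,
$$\dot z_n=-\chi z_n-i\mathcal N_n^\Phi(z)+i\mathbf 1_{|t|\le T}\Delta_nz_n.\tag{4.3}$$
In particular, for $|t|\le T$,
$$\Delta_n(t)=2\operatorname{Im}\int_0^t\mathcal N^\Phi_n(z)\bar z_n\,dt'.\tag{4.4}$$

*The pointwise bound.* Let $\theta(\beta)=\max(\frac12-2\beta,0)$. Passing from $g_n$ to $z_n$ shifts time frequencies by $O(\langle n\rangle^{1/2})$. Hence (3.2) gives $\|z\|_{\theta(0),0}\lesssim1$.

Suppose $\|z\|_{\theta(\beta),\beta}\lesssim1$ for some $\beta<\beta_1$, and put $\beta'=\min(\beta+d,\beta_1)$. In Lemma 4 we then have $\beta_*=\min(\beta,\frac14)+3d-\frac\kappa2$, with $\kappa$ arbitrarily small. Summing over blocks gives
$$\|\mathcal N_n^\Phi(z)\|_{H^{-1/2+\delta}}\lesssim\langle n\rangle^{-\beta'}.$$
Indicators of subintervals of $[-T,T]$ are bounded in $Z(1)$. By (2.2), their products with $z_n$ have $H^{1/2-\delta}$ norm $O(\langle n\rangle^{\gamma+\theta(\beta)/2})$. So (4.4) gives
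$$|\Delta_n|\lesssim\langle n\rangle^{\gamma+\theta(\beta)/2-\beta'}\le\langle n\rangle^{\theta(\beta')}.$$
Here the first exponent equals $\frac12-2\beta'$ if $\beta\le\frac14$, and is negative otherwise. By (4.3), for $L\ge1$,
$$\|Q_{>L}z_n\|_{L^2}\lesssim\langle n\rangle^{-\beta'}L^{-1/2}+\langle n\rangle^{\gamma+\theta(\beta')}L^{-1}.$$
For $L<1$ the same bound follows from $\|z_n\|_{L^2}\lesssim\langle n\rangle^\gamma$. Since $\gamma+\theta(\beta')\le1-\beta'$, we conclude that $\|z\|_{\theta(\beta'),\beta'}\lesssim1$.

After finitely many steps, $\|z\|_{0,\beta_1}\lesssim1$ and $|\Delta_n|\lesssim1$.

*The summed bound.* Multiply (4.4) by the sign of $\Delta_n(t)$ and sum over $\langle n\rangle\sim N$. Fix $h\le H$ and put $K=N+H$. The terms with $K\le K_0$ are finitely many and bounded. For the others, split in modulation. The all-low term is $O(L_0^{-1}NhHK^{4\gamma})=O(NK^{4\gamma-2})$.

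For the $j$-high term, put $P_1=P_2=K$, $P_3=N+h$ and $P_4=N$. Then $|n_j|\lesssim P_j$. The number of quadruples with a given $n_j$ is $O(h\min(H,N))$ for $j=1,2$, is $O(H\min(h,N))$ for $j=3$, and is $O(hH)$ for $j=4$. In every case it is $O(hHN/P_j)$.

Apply Lemma 2 for each fixed $n_j$, with $\Omega=1$ and $C_*\lesssim K^\varepsilon$. By (4.1), the $j$-high term is
$$\lesssim P_j^{1-\beta_1}L_0^{-1/2}\Big(\frac{hHN}{P_j}\Big)^{1/2}K^{3\gamma+\varepsilon}=N^{1/2}P_j^{1/2-\beta_1}K^{3\gamma-1+\varepsilon}.$$
We have $N\le P_j\le K$ and $\frac14<\beta_1<1-3\gamma$. So all these terms, including the all-low one, are $O(N^{1-2\beta_1}K^{-c})$ for some $c>0$. Sum over $h$ and $H$. $\square$

## 5. The flow

**Lemma 6.** *Let $0<\kappa<8d$ and $R,D\ge1$. There is $\tau>0$ with the following property. Suppose that $\Lambda_k\to\infty$, $\|f^k\|_\gamma\le R$, and $f^k\to f$ coefficientwise. Suppose also that $f^k$ satisfies $\mathrm C(\kappa,D)$ for quadruples with $|\mathbf n|\le\Lambda_k$. Then $S_{\Lambda_k}(t)f^k$ converges in $C([-\tau,\tau];H^r)$, for $r<-\frac12-\gamma$, to a solution of (1.1) that depends only on $f$.*

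*Proof.* The limit $f$ satisfies $\mathrm C(\kappa,D)$. Since $\kappa<8d$, Lemma 4 applies with $\theta=0$ and $\beta=\beta'=\gamma$. Take its $\delta$ and put $b=\frac12+\frac\delta2$. Fix $\eta\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. On the ball $\sup_n\langle n\rangle^\gamma\|w_n\|_{H^b(\mathbb R)}\le1$, define
$$E_n=\eta(t)\exp\Big(i\int_0^t\big(|f_n+w_n|^2-|f_n|^2\big)dt'\Big),\qquad z_n=E_n(f_n+w_n),$$
$$\mathcal T(w)_n=-i\eta(t/\tau)\int_0^t\bar E_n\,\mathcal N_n^{\Phi_f}(z)\,dt'.$$

Because $|f_nw_n|\lesssim1$, the maps $w\mapsto E_n\in H^1$ are bounded and Lipschitz, uniformly in $n$. Functions in $H^1$ are multipliers on $H^a$ for $|a|\le1$. Thus
$$\|E_nw_n\|_{H^b}\lesssim\langle n\rangle^{-\gamma},\qquad\|Q_{>L}(E_nf_n)\|_{L^2}\lesssim\langle n\rangle^\gamma L^{-1},$$
with corresponding bounds for differences. Hence $w\mapsto z$ is bounded and Lipschitz for the norm $\|\cdot\|_{0,\gamma}$.

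We use the standard estimate [GTV, Lemma 2.1]
$$\Big\|\eta(t/\tau)\int_0^tG\,dt'\Big\|_{H^b}\lesssim\tau^{\delta/2}\|G\|_{H^{-1/2+\delta}},\qquad0<\tau\le1.$$
With Lemma 4, it shows that $\mathcal T$ is a contraction of the ball for some $\tau=\tau(\kappa,R,D)$.

For the fixed point, $u_n=e^{-it(n^4-|f_n|^2)}z_n$ solves (1.1) on $[-\tau,\tau]$. The required convergence of the truncated nonlinearities holds because the block bounds in Lemma 4 are summable and uniform in the coefficients $c_{\mathbf n}$.

The same construction, with data $P_{\Lambda_k}f^k$ and sums restricted to $|\mathbf n|\le\Lambda_k$, gives fixed points $w^k$. By ODE uniqueness, they represent $S_{\Lambda_k}(t)f^k$.

Each $w^k_n$ is supported in $[-2,2]$ and bounded in $H^b$. So any subsequence has a further subsequence along which every $w_n^k$ converges uniformly, with limit $w$ in the ball. Along it, $E_n^k\to E_n$ in $H^1$ and each block sum converges in $L^2$. By Lemma 4, the tails of the sums over blocks are uniformly small in $H^{-1/2+\delta}$. Hence $w=\mathcal T(w)$.

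Uniqueness of the fixed point gives convergence of the whole sequence. The uniform $\mathcal X_\gamma$ bound upgrades coefficientwise convergence to convergence in $H^r$. $\square$

**Proof of Theorem B.** Fix $f\in\mathcal D$ and $T$. By Proposition 3, the data $S_\Lambda(t)f$, $|t|\le T$, are bounded in $\mathcal X_\gamma$. They also satisfy a common condition $\mathrm C(\kappa,D)$ for $|\mathbf n|\le\Lambda$, with $\kappa<8d$:

- If $\gamma<\frac15$, use $\Phi-\phi=O(|\mathbf n|^{2\gamma})$. Lemma 1(a) gives $\kappa=2\gamma+\varepsilon<8d$, with $D$ depending only on the $\mathcal X_\gamma$ bound.
- If $f\in\Sigma_\gamma$, Proposition 5 shows that their phases differ from $\Phi_f$ by $O(1)$. So every $\kappa>0$ is allowed.

We may therefore apply Lemma 6 successively with a fixed time step. This gives convergence on $[-T,T]$ to a solution. The limit inherits the polynomial bound and the counting conditions, so $S(t)f\in\mathcal D$.

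Lemma 6 also gives $S(t+t')f=S(t')S(t)f$ for $|t'|\le\tau$, with $\tau$ uniform for bounded $t$. Iterating gives the group law.

If $\gamma<\frac15$, the same iteration shows that $S_{\Lambda_k}(\cdot)f^k\to S(\cdot)f$ for any bounded, coefficientwise convergent sequence $f^k\to f$ and any $\Lambda_k\to\infty$. Choosing $\Lambda_k$ so large that $S_{\Lambda_k}(\cdot)f^k-S(\cdot)f^k\to0$ proves the continuity statement. $\square$

## 6. Gaussian data

**Lemma 7.** *Let $\mu$ be as in Theorem A, and let $\max(0,-s)<\gamma<\frac14$. Then $\mu(\Sigma_\gamma)=1$.*

*Proof.* Almost surely, $|f_n|\lesssim_{f,\varepsilon}\langle n\rangle^{-s+\varepsilon}$ for every $\varepsilon>0$. For $s\ge0$ the claim follows from Lemma 1(a).

Let $s<0$. Fix $\varepsilon$ with $2|s|+\varepsilon<\frac12$. For large dyadic $K$ put $\Omega=K^{2|s|+\varepsilon}$. Fix integers $n=O(K)$ and $\lambda=O(K^4)$. We count quadruples with $|\mathbf n|\sim K$, $n_4=n$ and
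$$\big|\phi-|f_{n_1}|^2+|f_{n_2}|^2-|f_{n_3}|^2-\lambda\big|\le1.\tag{6.1}$$
This suffices, since the omitted term $|f_n|^2$ only translates the interval. Almost surely, for all large $K$, (6.1) implies $|\phi-\lambda|\le\Omega$.

Suppose first that two of $n_1,n_2,n_3$ have modulus below $\Omega^{1/2}$. The third, $k$, satisfies $|k|\asymp K$ and $\phi=\pm k^4-n^4+O(K)$, so it takes $O(1)$ values. By $(\ast)$, only $O_f(\log K)$ such quadruples satisfy (6.1).

Call the other quadruples with $|\phi-\lambda|\le\Omega$ *candidates*. There are $O(K^{2|s|+2\varepsilon})$ candidates, by Lemma 1(a). By Lemma 1(b), each integer occurs among $n_1,n_2,n_3$ in only $O(1)$ candidates.

For each candidate, (6.1) has probability $O(K^{-2|s|})$. Indeed, some $k\in\{n_1,n_2,n_3\}$ has $|k|\ge K/3$. The variable $|f_k|^2$ has density at most $\sigma_k^{-2}$, and it appears in (6.1) with a nonzero integer coefficient.

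If more than $Cp$ candidates satisfy (6.1), then $p$ of them have pairwise disjoint sets $\{n_1,n_2,n_3\}$. Events with disjoint sets are independent, so this has probability at most $(CK^{2\varepsilon})^p/p!$. For $p=\lceil K^{3\varepsilon}\rceil$ and large $K$, that is at most $2^{-p}$.

A union bound over $n,\lambda$ and the Borel–Cantelli lemma show that the count is almost surely $O_f(K^{3\varepsilon})$. Sum over dyadic scales, and let $\varepsilon\to0$ along a sequence. $\square$

**Proof of Theorem A.** Because $-\frac14<s<\frac12$, we can choose $\gamma\in(\max(0,-s),\frac14)$ with
$$s+\tfrac12<1-3\gamma,\qquad r<-\tfrac12-\gamma.$$
Lemma 7 and Theorem B give a measurable flow on the invariant set $\Sigma_\gamma$, which has full measure. Put
$$\mathcal E_\Lambda(t,f)=\sum_{|n|\le\Lambda}\sigma_n^{-2}\big(|(S_\Lambda(t)f)_n|^2-|f_n|^2\big).$$
Apply Proposition 5 with $\beta_1>s+\frac12$. The terms with $\langle n\rangle\sim N$ have absolute sum $O_{f,t}(N^{2s+1-2\beta_1})$, uniformly in $\Lambda$, and the exponent is negative. Hence, for $f\in\Sigma_\gamma$,
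$$\mathcal E_\Lambda(t,f)\longrightarrow\mathcal E(t,f):=\sum_n\sigma_n^{-2}\big(|(S(t)f)_n|^2-|f_n|^2\big),$$
and this series converges absolutely. The group law gives
$$\mathcal E(t,S(-t)f)=-\mathcal E(-t,f).\tag{6.2}$$

The Galerkin system is Hamiltonian, so it preserves Lebesgue measure. For bounded continuous $F\ge0$ on $H^r$, it follows that
$$\int F(S_\Lambda(t)f)\,e^{-\mathcal E_\Lambda(t,f)}\,d\mu=\int F(P_\Lambda f)\,d\mu.$$
Fatou's lemma yields
$$\int F(S(t)f)\,e^{-\mathcal E(t,f)}\,d\mu\le\int F\,d\mu.\tag{6.3}$$
This is an inequality between finite Borel measures, so it holds for all Borel $F\ge0$.

Apply (6.3) at time $-t$ to the function $F(S(t)\,\cdot)\,e^{-\mathcal E(t,\cdot)}$. By (6.2), this gives the reverse inequality, so (6.3) is an equality. Replacing $F$ by $Fe^{-\mathcal E(-t,\cdot)}$, we obtain
$$\int F(S(t)f)\,d\mu=\int F(f)\,e^{-\mathcal E(-t,f)}\,d\mu.$$
The density $e^{-\mathcal E(-t,f)}$ is finite and positive almost everywhere. Thus $S(t)_\#\mu$ and $\mu$ are equivalent. $\square$

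## References

[BFG] J. Bernier, E. Faou, B. Grébert, *Rational normal forms and stability of small solutions to nonlinear Schrödinger equations*, arXiv:1812.11414.

[DT] A. Debussche, Y. Tsutsumi, *Quasi-invariance of Gaussian measures transported by the cubic NLS with third-order dispersion on T*, J. Funct. Anal. 281 (2021).

[FT] J. Forlano, L. Tolomeo, *Quasi-invariance of Gaussian measures of negative regularity for fractional nonlinear Schrödinger equations*, arXiv:2205.11453.

[GTV] J. Ginibre, Y. Tsutsumi, G. Velo, *On the Cauchy problem for the Zakharov system*, J. Funct. Anal. 151 (1997).

[H] M. N. Huxley, *Area, Lattice Points, and Exponential Sums*, Oxford University Press, 1996.

[KT] H. Koch, D. Tataru, *A priori bounds for the 1D cubic NLS in negative Sobolev spaces*, Int. Math. Res. Not. (2007).

[MV] L. Molinet, S. Vento, *Improvement of the energy method for strongly nonresonant dispersive equations and applications*, Anal. PDE 8 (2015).

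[OS] T. Oh, K. Seong, *Quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schrödinger equation in negative Sobolev spaces*, arXiv:2012.06732.

[OST] T. Oh, P. Sosoe, N. Tzvetkov, *An optimal regularity result on the quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schrödinger equation*, J. Éc. polytech. Math. 5 (2018), 793–841.

[OT] T. Oh, N. Tzvetkov, *Quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schrödinger equation*, arXiv:1508.00824.

[OTW] T. Oh, N. Tzvetkov, Y. Wang, *Solving the 4NLS with white noise initial data*, arXiv:1902.06169.

[OW] T. Oh, Y. Wang, *Global well-posedness of the periodic cubic fourth order NLS in negative Sobolev spaces*, arXiv:1707.02013.

[TT] H. Takaoka, Y. Tsutsumi, *Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition*, Int. Math. Res. Not. (2004).
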